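\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\title{Traveling Salesman Problem with a Large Independent Set:\\A Short Proof via Shortest-Path Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\maketitle

\begin{abstract}
Fang, Guo, Lu, and Yao showed that the traveling salesman problem with real
edge costs can be solved deterministically in $O^*(\gamma(\alpha)^n)$ time,
with $\gamma(\alpha)<2$, on undirected graphs that have $\alpha n$
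independent vertices for a fixed $\alpha\in(3/7,1/2]$. On bipartite graphs
this is $O^*(1.957^n)$. We give a short elementary proof of their theorem,
with the same bound. One extremal choice of an assignment, analyzed with
shortest-path trees and Thomason's parity argument, removes the need for
both Brouwer's fixed-point theorem and triangulations of products of
simplices.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{tour} of an undirected graph is a cycle through all of its $n$
vertices, and the traveling salesman problem (TSP) asks for a cheapest tour
under given real edge costs. Bellman~\cite{Bel62} and Held and
Karp~\cite{HK62} solved it in $O(n^22^n)$ time by dynamic programming over
all vertex subsets. A natural way to speed up their method is to find, in
advance, a smaller family of subsets that still contains every initial
segment of an optimal tour.

Bj\"orklund, Husfeldt, Kaski, and Koivisto~\cite{BHKK12} found such
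families for graphs of bounded degree. By algebraic methods,
Bj\"orklund~\cite{Bjo14} decided the existence of a tour in randomized
$O^*(1.657^n)$ time, and Nederlof~\cite{Ned20} solved bipartite TSP in
randomized $O(1.9999^n)$ time provided that the matrix multiplication
exponent is~$2$. Very recently, Jabal Ameli, Mohrin, Nederlof, and
Wang~\cite{JMNW26} and Wu, Reichman, and Itty~\cite{WRI26} obtained
$2^{o(n)}$ bounds for general TSP, for integer and real costs respectively.
Their algorithms are randomized and rest on the algorithms that refuted the
Exponential Time Hypothesis. The work closest to this note is that of Fang,
Guo, Lu, and Yao~\cite{FGLY26}, who constructed a small family of subsets
deterministically for graphs with a large independent set.

In this note, we give a simpler proof of their result. The notation
$O^*(\cdot)$ hides polynomial factors in~$n$ when operations on reals have
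unit cost, and polynomial factors in the input length when the costs are
rationals written in binary. For $3/7<\alpha\le1/2$, let
\begin{equation}\label{eq:gamma}
\gamma(\alpha)=\min_{z\ge1}\;2^{2\alpha-1}(2+z+z^2)^{1-\alpha}z^{-\alpha}.
\end{equation}

\begin{theorem}[Fang, Guo, Lu, and Yao]\label{thm:main}
For every fixed $\alpha\in(3/7,1/2]$ we have $\gamma(\alpha)<2$, and there
is a deterministic $O^*(\gamma(\alpha)^n)$-time algorithm for the following
task. The input is an undirected graph on $n$ vertices, with real edge
costs, whose independence number is at least $\alpha n$. The output is a
cheapest tour, or the statement that there is no tour. The only operations
applied to the costs are additions and comparisons.
\end{theorem}

The independent set need not be part of the input. Every bipartite graph
satisfies the hypothesis with $\alpha=1/2$, and
$\gamma(1/2)^2=\min_{z\ge1}(2/z+1+z)=1+2\sqrt2$.

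\begin{corollary}\label{cor:bipartite}
On undirected bipartite graphs with real edge costs, TSP has a
deterministic algorithm with running time $O^*((1+2\sqrt2)^{n/2})$.
\end{corollary}

\subsection{Overview}

Let $R$ be the independent set and let $L=\{1,\ldots,m\}$ consist of the
other vertices. Until Section~\ref{sec:general}, all edges between $L$ and
$R$ are present and the costs have no ties.

\paragraph{Assignments and their trees.}
Prescribe how many vertices of~$R$ each vertex of~$L$ receives, and take
the cheapest assignment with these loads. The costs of reassigning single
vertices define a digraph, in which we take a shortest-path tree.
Reassigning a vertex along a tree arc gives another assignment that is
cheapest for its loads, and it increases a certain score
(Lemma~\ref{lem:move}).

\paragraph{One extremal choice.}
Color a segment of the optimal tour with~$1$ and the other vertices
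with~$0$. We allow assignments to an auxiliary index~$0$, which accepts any
number of vertices of either color. Among the assignments that are cheapest
for their loads and otherwise respect the colors and have loads at most
two, we choose one of maximum score. If it still used the index~$0$,
Thomason's parity argument would produce a cheaper tour. So it does not,
and maximality then forces the tree vertices of load at most one to differ
in color from their parents. The segment is thus determined, up to two
vertices, by the loads and the colors of the remaining vertices of~$L$
(Proposition~\ref{prop:cover}). There are $O^*(\gamma(\alpha)^n)$ such
descriptions, and we run the Bellman--Held--Karp recurrence on the sets
they describe.

\paragraph{Relation to the original proof.}
We take from~\cite{FGLY26} the cheapest assignments of given load, the
combination of vertex prices with Thomason's argument, the rule for listing
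sets and its generating function, and the lexicographic perturbation. Our
score is the one in the proof of their Proposition~3.2. That proof needs a
suitable assignment to start from, which their Theorem~2.8 supplies by
Brouwer's theorem. It also needs their Lemmas~2.9 and~2.10, which rest on
results about triangulations of products of simplices.

The new idea here is the index~$0$. It makes a starting assignment
trivially available, and the parity argument is applied only to the
assignment finally chosen, so no fixed point has to be found. Textbook
shortest-path potentials then take the place of the triangulation results.
From the literature we use only the standard algorithms for minimum-cost
matching, shortest paths, and maximum independent set.

\section{Assignments and potentials}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:dp}, $G=(V,E)$ is a simple graph on
$n\ge3$ vertices, partitioned into $L=\{1,\ldots,m\}$ and an independent
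set~$R$ of size~$k$, where $1\le k\le m$. Every pair $lr$ with $l\in L$ and
$r\in R$ is an edge, called a \emph{cross edge}. The remaining edges lie
within~$L$ and are called \emph{inner}. We also introduce an index~$0$,
which is not a vertex of~$G$, and put $E_0=E\cup\{0r:r\in R\}$.

Each $e\in E_0$ has a cost~$w_e$ in a totally ordered abelian group; the
reader may think of the reals. We assume that the costs are \emph{generic},
meaning that
\begin{equation}\label{eq:generic}
\text{the sums }\sum_{e\in E_0}c_ew_e\text{ with }c\in\{-1,0,1\}^{E_0}
\text{ are pairwise distinct.}
\end{equation}
In particular, $G$ has at most one optimal tour.

\subsection{Loads and tight edges}

\begin{definition}
An \emph{assignment} is a map $A\colon R\to\{0,1,\ldots,m\}$. Its edges are
the pairs $A(r)r$, and its \emph{cost} is their total cost. Its \emph{load}
is the vector $d$ with $d_j=|A^{-1}(j)|$, and its \emph{root} is the least
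$p$ with $d_p>0$. We call $A$ \emph{canonical} if it is the cheapest
assignment of its load. By~\eqref{eq:generic}, each load $d$ has exactly
one canonical assignment, written~$A_d$.
\end{definition}

\begin{definition}
A \emph{potential} on $\{p,\ldots,m\}$ is a vector $\pi=(\pi_j)_{j\ge p}$
of group elements. For $j\ge p$ and $r\in R$, the \emph{reduced cost} of
$jr$ is $w_{jr}-\pi_j$. The edge $jr$ is \emph{tight} if
$w_{jr}-\pi_j\le w_{ir}-\pi_i$ for all $i\ge p$.
\end{definition}

\subsection{Tight edges outside the optimal tour}

The first lemma is an instance of Thomason's lollipop
argument~\cite{Tho78}; Thomassen~\cite{Tho97} applied the argument to
independent sets in this way. We include the proof.

\begin{lemma}\label{lem:parity}
Let $H$ be a tour. Form a graph $K$ by adding to~$H$, for every $l\in L$,
one cross edge at~$l$ that is not in~$H$. Then $K$ has a tour $H'\ne H$
with the same inner edges as~$H$.
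\end{lemma}
\begin{proof}
In~$K$, every vertex of~$L$ has degree three. Since $H$ has $2k$ cross
edges, $K$ has $n-2k$ inner edges. Fix an edge $st$ of~$H$ with $s\in R$,
and let $\cP$ be the set of Hamiltonian paths of~$K$ that begin with $s,t$
and end in~$L$. Such a path has $2k-1$ cross edges, so it contains all
$n-2k$ inner edges. Its last vertex~$l$ therefore has exactly two unused
edges in~$K$, both of them cross edges.

If $lr$ is one of these and $r\ne s$, add $lr$ to the path and delete the
edge from $r$ to its successor. The successor lies in~$L$ and becomes the
last vertex. So the new path is in~$\cP$, and the same operation at~$r$
restores the old one. These operations define a graph on~$\cP$, in which a
path has degree one if its last vertex is adjacent to~$s$ in~$K$, and
degree two otherwise. The paths of degree one correspond bijectively to the
tours of~$K$ through~$st$. Their number is even and $H$ gives one of them,
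so there is another.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $H$ be the optimal tour and let $\pi$ be a potential on
$\{0,\ldots,m\}$. Then some $l\in L$ has no tight edge outside~$H$.
\end{lemma}
\begin{proof}
Otherwise, add such an edge at every $l\in L$ and take $H'$ from
Lemma~\ref{lem:parity}. The two tours have the same inner edges, so each
$l\in L$ meets equally many cross edges in both. Hence $w(H')-w(H)$ does
not change if cross edges are charged their reduced costs. At each
$r\in R$, passing from $H$ to~$H'$ replaces some edges by equally many
tight edges, which cannot increase the reduced cost. Thus
$w(H')\le w(H)$, although $H$ is the unique optimal tour.
\end{proof}

\subsection{Shortest-path trees and reassignments}

Let $A$ be a canonical assignment with root~$p$. Define a directed
multigraph $D_A$ on $\{p,\ldots,m\}$ as follows. For each $r\in R$ and each
$j\ge p$ other than $A(r)$, there is an arc
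\[
A(r)\longrightarrow j\qquad\text{with label $r$ and length }
w_{jr}-w_{A(r)r}.
\]
The label of an arc determines its tail, so the labels along a simple path
or cycle are distinct. Reassigning each label on a simple cycle to the head
of its arc preserves the load and changes the cost by the length of the
cycle. Hence $D_A$ has no negative cycle. Moreover, $p$ has an arc to every
other vertex of~$D_A$.

Let $\pi_j$ be the distance from $p$ to~$j$ in~$D_A$, and let $T_A$ be the
shortest-path tree rooted at~$p$ that the Bellman--Ford algorithm returns.
For $j>p$, let $r_j$ be the label of the tree arc entering~$j$, so that the
parent of~$j$ is $A(r_j)\ne j$. Distances satisfy
$\pi_j\le\pi_{A(r)}+w_{jr}-w_{A(r)r}$ for all $r\in R$ and $j\ge p$, with
equality on tree arcs. Consequently,
\begin{equation}\label{eq:tight}
\text{the edges of $A$ and the edges $jr_j$ with $j>p$ are tight for $\pi$.}
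\end{equation}
The \emph{score} of~$A$ is the pair $\bigl(p,\sum_{j\ge p}\pi_j\bigr)$.
Scores are compared lexicographically.

\begin{lemma}\label{lem:move}
Let $j>p$, and let $A'$ be obtained from~$A$ by reassigning $r_j$ to~$j$.
Then $A'$ is canonical and has a larger score than~$A$.
\end{lemma}
\begin{proof}
By~\eqref{eq:tight}, all edges of~$A'$ are tight for~$\pi$. So $A'$ has the
least total reduced cost among the assignments into $\{p,\ldots,m\}$. These
include all assignments with the load of~$A'$, and for a fixed load, cost
and total reduced cost differ by a constant. Hence $A'$ is canonical.

The root of~$A'$ is at least~$p$, and we are done if it is larger. Suppose
that it equals~$p$, and let $\pi'$ be the distances from~$p$ in~$D_{A'}$.
Since the edges of~$A'$ are tight, every arc $h\to i$ of~$D_{A'}$ has
length at least $\pi_i-\pi_h$. Summing along paths from~$p$ gives
$\pi'_i\ge\pi_i$ for all $i\ge p$.

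It remains to see that $\pi'_j\ne\pi_j$. Both are lengths of simple paths
ending at~$j$, so both are sums of the form~\eqref{eq:generic}. In the sum
for the path of~$T_A$, the cost $w_{jr_j}$ has coefficient~$1$. In the sum
for~$\pi'_j$ it has coefficient~$0$, because the arcs of~$D_{A'}$ with
label~$r_j$ all leave~$j$. By genericity, the two sums differ.
\end{proof}

\section{Listing the segments of the optimal tour}\label{sec:listing}

A \emph{segment} of a tour is the vertex set of a path contained in it. We
construct a list that contains every segment of the optimal tour, up to an
error of two vertices.

\subsection{Generating the list}

Call a load $d$ \emph{balanced} if $d_0=0$ and $d_l\le2$ for all $l\in L$.
Given a balanced load, put $A=A_d$ and let $p\ge1$ be its root. A vertex
$j\in L$ is \emph{free} if $j\le p$ or $d_j=2$; let $b(d)$ be the number of
free vertices. For each coloring of the free vertices with $0$ and~$1$, do
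the following.
\begin{enumerate}
\item Going down $T_A$ from the root, give each non-free vertex the color
opposite to that of its parent.
\item Give each $r\in R$ the color of~$A(r)$.
\item Append the set of vertices of color~$1$ to the list.
\end{enumerate}
Doing this for all balanced loads gives a list of length
$N=\sum_d2^{b(d)}$, counting repetitions.

\begin{proposition}\label{prop:cover}
Every segment $U$ of the optimal tour~$H$ differs from some listed set in
at most two vertices.
\end{proposition}
\begin{proof}
Color $U$ with~$1$ and $V\setminus U$ with~$0$. At most two edges of~$H$
join vertices of different colors. Let $B$ be the set of their ends in~$R$,
so that $|B|\le2$. Call an assignment $A$ \emph{admissible} if every
$l\in L$ has load at most two and has the same color as all vertices of
$A^{-1}(l)\setminus B$. Nothing is required of the index~$0$.

The assignment that sends all of~$R$ to~$0$ is admissible, and it is
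canonical because no other assignment has its load. We may therefore choose
an admissible canonical assignment~$A$ of maximum score. Let $d$ be its
load and $p$ its root. Then
\begin{equation}\label{eq:stuck}
\text{if $j>p$ and $d_j\le1$, then $r_j\notin B$, and $j$ and $r_j$ have
different colors.}
\end{equation}
Indeed, otherwise reassigning $r_j$ to~$j$ would preserve admissibility,
and Lemma~\ref{lem:move} would contradict the choice of~$A$.

Suppose that $p=0$, and consider any $j\in L$. If $d_j\le1$, the tight edge
$jr_j$ is not in~$H$, by~\eqref{eq:stuck} and the definition of~$B$. If
$d_j=2$, then \eqref{eq:tight} gives three tight edges at~$j$, and one of
them is not in~$H$. So every vertex of~$L$ has a tight edge outside~$H$,
contrary to Lemma~\ref{lem:tight}.

Hence $p\ge1$, the load $d$ is balanced, and $A=A_d$. Let $j\in L$ be
non-free. By~\eqref{eq:stuck} and admissibility, $r_j$ has the color of the
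parent $A(r_j)$ of~$j$, while $j$ has the other color. Thus, when the
procedure is run with~$d$ and the true colors of the free vertices, Step~1
colors all of~$L$ correctly. By admissibility, Step~2 then colors
$R\setminus B$ correctly.
\end{proof}

\subsection{The length of the list}

Put $P(x)=1+x+2x^2$. The substitution $z=2x$ turns~\eqref{eq:gamma} into
\begin{equation}\label{eq:gamma-x}
\gamma(\alpha)=\min_{x\ge1/2}\;P(x)^{1-\alpha}x^{-\alpha}.
\end{equation}
The minimum exists because the expression tends to infinity with~$x$.

\begin{proposition}\label{prop:count}
Let $3/7<\alpha\le1/2$. Then $\sqrt2\le\gamma(\alpha)<2$, and if
$k\ge\alpha n$, then $N\le2m\,\gamma(\alpha)^n$.
\end{proposition}
\begin{proof}
Let $x\ge1/2$ attain the minimum in~\eqref{eq:gamma-x}, and write $P=P(x)$,
so that $P\ge2$ and $xP\ge1$. In the sum
$x^kN=\sum_d2^{b(d)}x^{d_1+\cdots+d_m}$, group the loads by their root~$p$
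and drop the condition $d_1+\cdots+d_m=k$. A vertex of~$L$ before the root
contributes a factor $2\le P$, the root contributes $2x+2x^2\le2P$, and a
vertex after the root contributes~$P$. Therefore $x^kN\le2mP^m$, and
\[
N\le2m\,P^n(xP)^{-k}\le2m\,P^n(xP)^{-\alpha n}=2m\,\gamma(\alpha)^n.
\]
Since also $P/x\ge2$, we have
$\gamma(\alpha)=P^{1-2\alpha}(P/x)^{\alpha}\ge2^{1-\alpha}\ge\sqrt2$.
Finally, at the point $1/2$ the function minimized in~\eqref{eq:gamma-x}
has value~$2$ and logarithmic derivative $(3-7\alpha)/2<0$. Hence
$\gamma(\alpha)<2$.
\end{proof}

\section{Dynamic programming over the list}\label{sec:dp}

Let $\cU$ be the family of subsets of~$V$ that differ from a listed set in
at most two vertices, so that $|\cU|\le n^2N$. Fix a vertex~$s$ and put
$f(\{s\},s)=0$. For every other pair with $U\in\cU$ and $v\in U$, put
\begin{equation}\label{eq:dp}
f(U,v)=\min\bigl\{f(U\setminus\{v\},u)+w_{uv}:
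u\in U\setminus\{v\},\ uv\in E\bigr\}.
\end{equation}
Empty minima, and undefined values of~$f$ at sets outside~$\cU$, are read
as~$+\infty$.

\begin{algorithm}[Complete cross edges and generic costs]\label{alg:tsp}
\leavevmode
\begin{enumerate}
\item For each balanced load~$d$, compute $A_d$ and its tree, and generate
the $2^{b(d)}$ sets of Section~\ref{sec:listing}.
\item Form $\cU$ and evaluate~\eqref{eq:dp} in order of increasing~$|U|$.
\item Minimize $f(V,v)+w_{vs}$ over the neighbors $v$ of~$s$. If the
minimum is finite, trace back and return the tour attaining it. Otherwise
report that there is no tour.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:generic}
Algorithm~\ref{alg:tsp} solves TSP on~$G$ in $O^*(N)$ steps, each of which
is a bit operation or an addition, subtraction, or comparison of costs.
\end{proposition}
\begin{proof}
By induction, a finite value $f(U,v)$ is the cost of a path from $s$ to~$v$
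with vertex set~$U$. So the algorithm can only return a tour. Conversely,
let $v_1=s,v_2,\ldots,v_n$ be the optimal tour. By
Proposition~\ref{prop:cover}, every set $U_i=\{v_1,\ldots,v_i\}$ belongs
to~$\cU$. By induction, $f(U_i,v_i)$ is at most the cost of the path
$v_1,\ldots,v_i$. Hence the tour returned is optimal.

The balanced loads can be enumerated by backtracking in polynomial time
each, and there are at most $N$ of them. The assignment $A_d$ is a cheapest
perfect matching of~$R$ with a set containing $d_l$ copies of each
$l\in L$. The Hungarian method finds it, and the Bellman--Ford algorithm
finds its tree. Both use polynomially many additions, subtractions, and
comparisons, and nothing about the costs beyond the axioms of an ordered
abelian group; see \cite[Chapters~8 and~17]{Sch03}. With $\cU$ stored in
sorted order, each of the at most $n^3N$ entries of~$f$ takes polynomial
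time.
\end{proof}

\section{Missing edges and ties}\label{sec:general}

As in~\cite{FGLY26}, we reduce the general case to the one above by a
symbolic perturbation, a standard device~\cite{EM90}. Because the preceding
sections allow any ordered abelian group, they apply directly to the
perturbed costs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality $\gamma(\alpha)<2$ is part of Proposition~\ref{prop:count}.
Compute a maximum independent set~$R$ with the deterministic
$O^*(2^{n/3})$-time algorithm of Tarjan and Trojanowski~\cite{TT77}. This
is within the time bound, since $\gamma(\alpha)\ge\sqrt2$. If $n<3$ or
$|R|>n/2$, there is no tour. Otherwise, add all missing edges between $R$
and $L=V\setminus R$, and number the edges of the resulting set~$E_0$ as
$e_1,e_2,\ldots$. Give them costs in the lexicographically ordered group
$\mathbb Z\times\mathbb R\times\mathbb Z$, namely
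\[
\widetilde w_{e_i}=
\begin{cases}
(0,w_{e_i},3^i)&\text{if $e_i$ is an edge of the input graph},\\
(1,0,3^i)&\text{otherwise}.
\end{cases}
\]
These costs are generic, since $\sum_ic_i3^i$ determines the coefficients
$c_i\in\{-1,0,1\}$. If the input graph has a tour, then the optimal tour
for~$\widetilde w$ uses only input edges and is cheapest for~$w$. We
therefore run Algorithm~\ref{alg:tsp} with~$\widetilde w$. If it finds a
tour that uses only input edges, we return that tour, and otherwise we
report that none exists. By Propositions~\ref{prop:count}
and~\ref{prop:generic}, this takes $O^*(\gamma(\alpha)^n)$ steps.

To avoid subtracting input costs, represent each middle coordinate as a
pair $(a,b)$ of sums of input costs, standing for $a-b$. Pairs are added
entrywise and negated by exchanging their entries, and $(a,b)$ is compared
with $(a',b')$ by comparing $a+b'$ with $a'+b$. Every number computed
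arises from the costs~$\widetilde w$ by polynomially many additions and
subtractions. So the integer coordinates have polynomial bit length, and so
do the middle coordinates when the input is rational.
\end{proof}

\paragraph{AI use.}
The argument and the text of this note were produced by an AI model,
Claude.

\end{document}
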